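\documentclass[12pt, leqno, oneside]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\tr{\operatorname{Tr}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Hom{\operatorname{Hom}}
\def\Met{\operatorname{Met}}
\def\ddb{i\partial\bar\partial}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\H{\mathfrak H}

\title[Serre problem for K\"ahler metrics]{Serre problem for K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a holomorphic fiber bundle with Stein base and Stein fiber need not be
K\"ahler: there is a $\C^2$-bundle over $\C$ on which every closed positive
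$(1,1)$-current comes from the base. We also determine which flat $\C_*^n$-bundles with
semisimple monodromy over an affine variety are K\"ahler. If the monodromy is infinite and
irreducible, they are exactly the universal vector extensions of abelian schemes.
\end{abstract}
\maketitle

\section{Statement of result}

All manifolds below are connected, and a manifold is called K\"ahler if it carries some
K\"ahler metric, complete or not. Serre \cite{Ser} asked whether a holomorphic fiber bundle
must be Stein when its base and its fiber are.

The first counterexample, with fiber $\C^2$, is due to H.~Skoda \cite{Sko}.
J.-P.~Demailly \cite{Dem} obtained one over the disc and the plane (see also \cite{Ros}),
and G.~Coeur\'e and J.-J.~Loeb \cite{Coe} found one with a bounded fiber. Flat bundles
with monomial monodromy were studied by K.~Oeljeklaus and D.~Zaffran \cite{Oel}, and
Zaffran \cite{Zaf} decided exactly when such a bundle over an annulus is Stein.

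These results concern holomorphic and plurisubharmonic functions. They leave open the
weaker question: \emph{is the total space at least K\"ahler?} It is if the fiber is a
bounded domain, because the transition functions are then locally constant and preserve the
Bergman metric. So the example of Coeur\'e and Loeb is K\"ahler. Over the non-Stein bases
$\mathbb P^1$ and $\C^2\setminus\{0\}$, non-K\"ahler bundles with Stein fibers were pointed
out by D.~Greb and C.~Miebach \cite{Gre}, using a theorem from \cite{Ber}. For Stein bases
we know of no earlier answer, although we also know of no place where the question is
formally posed. The K\"ahler property is necessary for a compactification which is
projective over the base, of the kind M.~Col\c toiu asks about in \cite{Col}.

The answer is negative in a strong sense.

\begin{theorem}\label{main}
Over every domain $\Omega\subset\C$ there is a holomorphic fiber bundle $E$ with fiber
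$\C^2$ such that each closed positive $(1,1)$-current on $E$ is pulled back from $\Omega$.
In particular, $E$ is not K\"ahler, every complex hypersurface in $E$ is a union of fibers,
and every meromorphic function on $E$ comes from $\Omega$.
\end{theorem}

For monomial monodromy there is an exact answer, and it is Hodge theoretic. The group
$GL_n(\Z)$ acts on $\C_*^n$ by monomial maps, so a representation
$\rho:\pi_1(B)\to GL_n(\Z)$ defines a flat bundle $E_\rho\to B$ with fiber $\C_*^n$. We say
that $B$ has the \emph{Liouville property} if every plurisubharmonic function on $B$ which
is bounded from above is constant. Smooth affine varieties have this property. A real
representation of $\pi_1(B)$ is \emph{of Hodge type} if it is the direct sum of an
orthogonal representation and the monodromy of a polarized real variation of Hodge structure
of weight one (see Definition~\ref{def}).

\begin{theorem}\label{hodge}
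Let $B$ be a Stein manifold with the Liouville property, or a compact K\"ahler manifold.
\begin{enumerate}[(a)]
\item If $\rho:\pi_1(B)\to GL_n(\Z)$ is semisimple, then $E_\rho$ is K\"ahler if and only
if $\rho$ is of Hodge type.
\item If $\rho$ is arbitrary and $E_\rho$ is K\"ahler, then $\rho$ has the same character
as a representation of Hodge type.
\end{enumerate}
\end{theorem}

Serre observed that the universal vector extension of an elliptic curve is biholomorphic to
$\C_*^2$ (see \cite{Har}, Chapter~VI). The next result is a converse for families.

\begin{corollary}\label{cor}
Let $B$ be a smooth affine variety, and let $\rho$ be irreducible over $\mathbb Q$ with
infinite image. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $E_\rho$ is K\"ahler;
\item $E_\rho$ is biholomorphic to a quasi-projective variety;
\item $\rho$ is the monodromy on the first homology of an abelian scheme over $B$.
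\end{enumerate}
In this case $E_\rho$ is the universal vector extension of that abelian scheme.
\end{corollary}

\begin{remark}
If $B=\C_*$, then representations of Hodge type are bounded. Hence $E_\rho$ is not K\"ahler
as soon as the monodromy has an eigenvalue off the unit circle. On the other hand, the
bundles satisfying the conditions of Corollary~\ref{cor} are K\"ahler without being Stein
(Remark~\ref{ns}).

We do not obtain an exact criterion for non-semisimple $\rho$, nor for Stein bases without
the Liouville property.
\end{remark}

\section{Preliminaries}\label{prel}

We put $\C_*=\C\setminus\{0\}$ and write $\mathbb D$ for the unit disc. For a matrix $X$,
the conjugate transpose is $X^*$ and the Hilbert--Schmidt norm is $\|X\|$. For a real vector
space $W$ we put $W_\C=W\otimes\C$. The letter $C$ stands for constants which may change
from line to line.

Let $\widetilde B$ be the universal covering of $B$ and let $\Gamma=\pi_1(B)$. We use
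logarithmic coordinates $\xi=x+iy\in\C^n$ on the fiber. Thus $E_\rho$ is the quotient of
$\widetilde B\times\C^n$ by the translations in $2\pi i\Z^n$ and by the maps
$(b,\xi)\mapsto(\gamma b,\rho(\gamma)\xi)$, $\gamma\in\Gamma$.

Alternating forms on $\R^n$ will be represented by \emph{imaginary Hermitian} matrices $S$,
that is, $S^*=S$ and $\bar S=S^T=-S$. If $S$ is such a form on a space $W$ of dimension $2g$
and is non-degenerate, the \emph{Siegel space} $\H=\H(S)$ is the set of $g$-dimensional
subspaces $\F\subset W_\C$ such that
\[ f^TSf'=0\quad\text{and}\quad f^*Sf<0\qquad\text{for all } f,f'\in\F\setminus\{0\}. \]
Then $W_\C=\F\oplus\overline\F$. The Hermitian form equal to $-S$ on $\F$ and to $S$ on
$\overline\F$, with these subspaces orthogonal, is the \emph{Hodge norm}. We shall use the
following standard facts.
\begin{enumerate}
\item[(H1)] The symplectic group acts transitively on $\H$ with compact stabilizers, and
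$\H$ is biholomorphic to a bounded convex domain.
\item[(H2)] The tangent space at $\F$ is a subspace of $\Hom(\F,\overline\F)$. The
Hilbert--Schmidt norm induced by the Hodge norm is a complete invariant K\"ahler metric.
\item[(H3)] Its K\"ahler form has a bounded primitive. Indeed, in the upper half-space model
it has, up to a factor, the potential $-\log\det\im\tau$, whose differential has constant
length.
\end{enumerate}

\begin{definition}\label{def}
A real representation of $\Gamma$ is \emph{of Hodge type} if it is a direct sum $K\oplus W$,
where $K$ has an invariant scalar product, $W$ has an invariant non-degenerate form $S$, and
there is a $\Gamma$-equivariant holomorphic map $\F:\widetilde B\to\H(S)$. Either summand
may be zero.
\end{definition}

The plan is as follows. In Section~\ref{ell} we attach to a K\"ahler form on $E_\rho$ an
ellipsoid in each fiber, and prove a differential inequality for it. In Section~\ref{per} we
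let the ellipsoids grow and obtain a period map in the limit. Section~\ref{suf} contains the
construction of K\"ahler metrics, and Section~\ref{plane} treats the fiber $\C^2$. The
results are assembled in Section~\ref{proofs}.

As usual for Reinhardt fibers, we begin by averaging over the compact torus. A K\"ahler form,
unlike a function, may have periods on this torus. They are recorded by the matrix $S$ below.

\begin{lemma}\label{avg}
If $E_\rho$ is K\"ahler, then there are a $\rho$-invariant imaginary Hermitian matrix $S$,
a K\"ahler form $\eta$ on $B$, and a smooth $\Gamma$-invariant function $\varphi$ on
$\widetilde B\times\R^n$, even in $x$ and with $\varphi(b,0)=0$, such that
\begin{equation}\label{pos}
\eta+\ddb\Big(\varphi(b,x)+\tfrac14\,\xi^*S\xi\Big)>0
\quad\text{on }\widetilde B\times\C^n .
\end{equation}
\end{lemma}

\begin{proof}
Monomial maps normalize the compact torus, preserve its Haar measure and commute with
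$\xi\mapsto-\xi$. After averaging we may therefore assume that the K\"ahler form $\omega$,
lifted to $\widetilde B\times\C^n$, is invariant under translations in $y$ and under
$\xi\mapsto-\xi$.

Let $Y_j=\partial/\partial y_j$. By Cartan's formula the forms $\iota_{Y_j}\omega$ are closed
and the functions $\omega(Y_j,Y_k)$ are constant. So there is a unique imaginary Hermitian
$S$ for which $\omega_0=\omega-\frac14\ddb(\xi^*S\xi)$ satisfies $\omega_0(Y_j,Y_k)=0$. By
uniqueness $S$ is invariant.

Write $\iota_{Y_j}\omega_0=-d\mu_j$. The functions $\mu_j$ do not depend on $y$, and after
adding constants they are odd in $x$. Since $\omega_0$ has type $(1,1)$, the matrix
$(\partial\mu_j/\partial x_k)$ is symmetric. Hence
$\mu_j=\frac12\partial\varphi/\partial x_j$ for a unique $\varphi$ with $\varphi(b,0)=0$.
This function is even and $\Gamma$-invariant. We have $\iota_{Y_j}\ddb\varphi=-d\mu_j$, so
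the closed $(1,1)$-form $\omega_0-\ddb\varphi$ is annihilated by all $Y_j$, and therefore by
all vertical vectors. Thus it is pulled back from the base, and it equals the restriction
$\eta$ of $\omega$ to $\{\xi=0\}$.
\end{proof}

\section{Extremal ellipsoids}\label{ell}

We keep the notation of Lemma~\ref{avg}. Restricting \eqref{pos} to a fiber and conjugating
gives
\begin{equation}\label{hess}
\nabla_x^2\varphi\pm S>0 .
\end{equation}
In particular $\varphi(b,\cdot)$ is strictly convex. Being even, it is non-negative and
proper.

The following construction is modelled on the $\ell$-position of a convex body \cite{Fig}.
Let $\nu$ be the invariant probability measure on the sphere $\{|z|^2=n\}\subset\R^n$, so
that $\int zz^T\,d\nu=I$. For a real $n\times n$ matrix $P$ put
\[ F(b,P)=\int\varphi(b,Pz)\,d\nu(z). \]
This function is smooth, convex and proper in $P$, and $F(b,PO)=F(b,P)$ for orthogonal $O$.
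By the divergence theorem its derivative in $P$ is
\begin{equation}\label{grad}
d_PF(\dot P)=\tr(\dot P^TAP),
\end{equation}
where $A=A(b,P)$ is the mean of $(\nabla^2_x\varphi)(b,Pz)$ over the ball $\{|z|^2\le n\}$.
By \eqref{hess} we have $A\pm S>0$.

\begin{lemma}\label{max}
Let $c>0$. Up to right multiplication by an orthogonal matrix, there is exactly one $P$
maximizing $|\det P|$ under the condition $F(b,P)\le c$. Its positive definite
representative depends smoothly on $b$. It satisfies $F(b,P)=c$ and
\[ P^TAP=\mu I,\qquad\text{where }\ \mu\ge c/n . \]
\end{lemma}

\begin{proof}
The constraint defines a compact convex neighborhood of $0$, so a maximizer exists, is
invertible and satisfies $F=c$. It is unique among positive definite matrices because
$\log\det$ is strictly concave there. By \eqref{grad}, Lagrange's condition reads
$P^TAP=\mu I$. Convexity gives $0=F(b,0)\ge c-d_PF(P)=c-n\mu$.

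On symmetric matrices the Hessian of $F-\mu\log\det$ is positive definite, and $d_PF\neq0$.
So the implicit function theorem applies to Lagrange's equations and the constraint. By
convexity, every positive definite solution of these equations with $\mu>0$ is the maximizer.
This proves smoothness.
\end{proof}

Put
\[ G_c=(PP^T)^{-1},\qquad v_c=-\tfrac1n\log|\det P| . \]
The scalar product $G_c(b)$ on $\R^n$ does not depend on the choice of linear coordinates,
and a change of coordinates only adds a constant to $v_c$. Hence $G_c$ is
$\Gamma$-equivariant. Since $|\det\rho|=1$, the function $v_c$ descends to $B$.

Let $K=\{x\in\R^n:Sx=0\}$ and $W=\R^n/K$. The group $\Gamma$ acts on both spaces, and $S$ is
non-degenerate on $W$. Let $\Met(K)$ be the space of scalar products $G$ on $K$, with the
invariant metric $\|G^{-1/2}\dot G\,G^{-1/2}\|$. Put $Q_c=G_c|_K$.

The matrix $G_c^{-1}S$ is diagonalizable with real eigenvalues, and its kernel is $K_\C$. Let
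$N^-$ and $N^+=\overline{N^-}$ be the sums of its negative and its positive eigenspaces. They
are orthogonal for $S$, so the image $\F_c(b)$ of $N^-$ in $W_\C$ belongs to $\H=\H(S)$. We
have obtained smooth equivariant maps
\[ Q_c:\widetilde B\to\Met(K),\qquad \F_c:\widetilde B\to\H . \]

In the next statement $t\mapsto b(t)$ is a germ of a holomorphic curve in $\widetilde B$.
Subscripts denote the derivatives $\partial/\partial t$ and $\partial/\partial\bar t$ at
$t=0$, and the number $\eta(\dot b)$ is defined by
$b^*\eta=\eta(\dot b)\,i\,dt\wedge d\bar t$ at $t=0$. Derivatives of $\F_c$ are taken in
holomorphic coordinates on $\H$.

\begin{proposition}\label{ineq}
Put $D=(v_c)_{t\bar t}+\eta(\dot b)/c$. Then
\[ |(v_c)_t|^2\le D,\qquad |(Q_c)_t|^2\le 4nD,\qquad |(\F_c)_{\bar t}|^2\le nD . \]
\end{proposition}

\begin{proof}
We drop the index $c$. Choose linear coordinates in which $G(b(0))=I$, and let $P(t)$ be the
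positive definite maximizer at $b(t)$. Then $P(0)=I$, and $Y=P_t$ is a complex symmetric
matrix, with $P_{\bar t}=\bar Y=Y^*$. At $t=0$ we have $A=\mu I$, so the matrix $s=S/\mu$
satisfies $-I<s<I$.

Apply \eqref{pos} to the holomorphic curves $t\mapsto(b(t),(I+2tY)z)$ and integrate with
respect to $\nu$. The real part of $(I+2tY)z$ is $L(t)z$, where $L(t)=I+tY+\bar t\,\bar Y$.
We get
\[ 0\le\eta(\dot b)+\big[F(b(t),L(t))\big]_{t\bar t}+\tr(Y^*SY). \]
On the other hand $F(b(t),P(t))\equiv c$ and $P(t)-L(t)=O(|t|^2)$. So \eqref{grad} gives
\[ 0=\big[F(b(t),L(t))\big]_{t\bar t}+\mu\tr P_{t\bar t}. \]
Hence $\tr P_{t\bar t}\le\tr(Y^*sY)+\eta(\dot b)/\mu$. Since
$-nv_{t\bar t}=\tr P_{t\bar t}-\tr(Y^*Y)$ and $\mu\ge c/n$, we conclude that
\begin{equation}\label{key}
\tr\big(Y^*(I-s)Y\big)\le nD .
\end{equation}

Write $Y=-v_tI+Y_0$. Then $Y_0$ is symmetric and traceless. As $s$ is skew-symmetric,
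$\tr s=\tr(sY_0)=\tr(Y_0^*s)=0$. Therefore the left side of \eqref{key} equals
\[ n|v_t|^2+\tr\big(Y_0^*(I-s)Y_0\big)\ge n|v_t|^2, \]
which proves the first inequality.

Let $\Pi$ be the orthogonal projection onto $K_\C\oplus N^-$. Then $I-s\ge\Pi$, so
\eqref{key} yields $\|\Pi Y\|^2\le nD$. The derivative $Q_t$ is the block of $G_t=-2Y$
corresponding to $K$. This proves the second inequality.

Finally, let $e_1,\dots,e_g$ be an orthonormal basis of $N^+$ with $Se_j=\lambda_je_j$,
$\lambda_j>0$. Then $S\bar e_j=-\lambda_j\bar e_j$. The matrix $M=G^{-1}S=P^2S$ has
$M(0)=S$ and $M_{\bar t}=2\bar YS$. Write $\F(b(t))$ as the graph of a map $Z(t)$ from the
span of the $\bar e_k$ to the span of the $e_j$. Differentiating the condition that $N^-$ is
invariant under $M$, we get
\[ (\lambda_j+\lambda_k)(Z_{jk})_{\bar t}=-e_j^*M_{\bar t}\,\bar e_k
   =2\lambda_k\,e_j^*\bar Y\bar e_k . \]
The vectors $\bar e_k/\sqrt{\lambda_k}$ and $e_j/\sqrt{\lambda_j}$ are orthonormal for the
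Hodge norm. In these bases the entries of $Z_{\bar t}$ have moduli
\[ \frac{2\sqrt{\lambda_j\lambda_k}}{\lambda_j+\lambda_k}\,|e_j^*\bar Y\bar e_k|
   \le|(\bar e_j)^*Ye_k| . \]
The numbers on the right are moduli of distinct entries of $\Pi Y$. By (H2),
$|\F_{\bar t}|\le\|\Pi Y\|$, and the third inequality follows.
\end{proof}

\section{The period map}\label{per}

Let $\bar\rho$ be the representation of $\Gamma$ on $K\oplus W$. It has the same character
as $\rho$.

\begin{proposition}\label{limit}
Assume that $B$ has the Liouville property and that $E_\rho$ is K\"ahler. Then a sequence of
conjugates of $\bar\rho$ converges to a representation $\rho_\infty$ of Hodge type, which is
orthogonal on $K$.
\end{proposition}

\begin{proof}
We let $c\to\infty$ along a sequence, and pass to subsequences without changing the notation.
Local estimates are made in coordinate balls. There $t$ is one of the coordinates, and $\chi$
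is a non-negative test function.

\emph{Step 1.} Multiply the first inequality of Proposition~\ref{ineq} by $\chi^2$ and
integrate by parts. This gives
\[ \int\chi^2|(v_c)_t|^2\le 2\int\chi\,|\chi_t|\,|(v_c)_t|+C/c . \]
So $dv_c$ is bounded in $L^2_{\rm loc}(B)$. After subtracting constants, we may assume that
$v_c\to v$ weakly in $W^{1,2}_{\rm loc}(B)$. By lower semicontinuity of the $L^2$ norm,
\[ \ddb v\ge i\partial v\wedge\bar\partial v \]
in the sense of currents. In particular $v$ has a plurisubharmonic representative. By
Jensen's inequality the standard local regularizations $v_\varepsilon$ satisfy the same
inequality, which means that $-e^{-v_\varepsilon}$ is plurisubharmonic. Hence $-e^{-v}$ is a
negative plurisubharmonic function on $B$, and so $v$ is constant.

It follows that $\int\chi\,(v_c)_{t\bar t}=\int\chi_{t\bar t}\,v_c\to0$. Thus the
non-negative function $D$ tends to $0$ in $L^1_{\rm loc}$, and Proposition~\ref{ineq} gives
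\begin{equation}\label{small}
|dQ_c|\to0\quad\text{and}\quad|\bar\partial\F_c|\to0
\qquad\text{in }L^2_{\rm loc}(\widetilde B).
\end{equation}

\emph{Step 2.} On a line parallel to the $t$-axis, the pull-back by $\F_c$ of the K\"ahler
form of $\H$ has density $|(\F_c)_t|^2-|(\F_c)_{\bar t}|^2$. We use (H3) in the manner of
\cite{Gro}. The theorems of Stokes and Fubini give
\[ \int\chi^2\big(|(\F_c)_t|^2-|(\F_c)_{\bar t}|^2\big)
   \le C\int\chi\,|\chi_t|\,\big(|(\F_c)_t|+|(\F_c)_{\bar t}|\big). \]
Together with \eqref{small} this shows that $|d\F_c|$ is bounded in $L^2_{\rm loc}$.

\emph{Step 3.} Let $u_c=(Q_c,\F_c)$, with values in $\Met(K)\times\H$, and fix a point
$o=(o_1,o_2)$ of this space. Let $U$ be a small coordinate ball. Integrating along segments,
we get
\[ \int_U\int_U\operatorname{dist}\big(u_c(b),u_c(b')\big)^2\le C\int_U|du_c|^2, \]
and the same for each component. So there is $b_c\in U$ such that
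$\operatorname{dist}(u_c,u_c(b_c))$ is bounded in $L^2(U)$, while
$\operatorname{dist}(Q_c,Q_c(b_c))\to0$ in $L^2(U)$.

Compose $u_c$ with an element of $GL(K)\times Sp(W)$ which moves $u_c(b_c)$ to $o$, and keep
the same notation. The estimates are unchanged, and $u_c$ is now equivariant for a conjugate
$\rho_c$ of $\bar\rho$. By the Poincar\'e inequality, the function
$\delta_c=\operatorname{dist}(u_c,o)$ is bounded in $L^2_{\rm loc}(\widetilde B)$, and
$\operatorname{dist}(Q_c,o_1)\to0$ in $L^2_{\rm loc}(\widetilde B)$.

For $\gamma\in\Gamma$ and $b\in U$ we have
\[ \operatorname{dist}(\rho_c(\gamma)o,o)\le\delta_c(b)+\delta_c(\gamma b). \]
Integrating over $U$, we see that $\rho_c(\gamma)o$ is bounded. In the same way
$\rho_c(\gamma)o_1\to o_1$. The stabilizer of $o$ is compact and $\Gamma$ is countable, so we
may assume that $\rho_c\to\rho_\infty$. The limit preserves the scalar product $o_1$ on $K$
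and the form $S$ on $W$.

\emph{Step 4.} Realize $\H$ as a bounded convex domain. The Euclidean metric is dominated by
a multiple of the invariant one, so the maps $\F_c$ are bounded in $W^{1,2}_{\rm loc}$. We
may assume that they converge in $L^2_{\rm loc}$ and almost everywhere to a map $\F$ with
values in the closure of $\H$. By \eqref{small}, $\F$ is holomorphic. By Fatou's lemma
$\liminf\delta_c<\infty$ almost everywhere, so $\F$ takes values in $\H$ almost everywhere.
By convexity and the maximum principle it does so everywhere. Passing to the limit in
$\F_c(\gamma b)=\rho_c(\gamma)\F_c(b)$ shows that $\F$ is $\rho_\infty$-equivariant.
\end{proof}

\section{The case when $\rho$ is of Hodge type}\label{suf}

\begin{proposition}\label{constr}
If $B$ is Stein or compact K\"ahler, and $\rho$ is of Hodge type, then $E_\rho$ is K\"ahler.
\end{proposition}

\begin{proof}
Let $\R^n=K\oplus W$, $S$ and $\F$ be as in Definition~\ref{def}. The Euclidean K\"ahler form
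of $K_\C$ is invariant under $\Gamma$ and under all translations. So it is enough to find a
K\"ahler form on $\widetilde B\times W_\C$ which is invariant under $\Gamma$ and under the
translations in $iW$.

Let $|\cdot|_b$ be the Hodge norm of $\F(b)$. For $\xi\in W_\C$ write $\xi=\xi'+\xi''$, with
$\xi'\in\F(b)$ and $\xi''\in\overline{\F(b)}$. For $x=\re\xi$ we have
$|x|_b^2=\frac12|\xi'+\overline{\xi''}|_b^2$. Put
\[ \Phi=\tfrac12|x|_b^2+\tfrac14\xi^*S\xi
      =\tfrac12|\xi''|_b^2-\tfrac12\re\big(\xi''^{\,T}S\xi'\big),
   \qquad \psi=\log(1+|x|_b^2). \]
The forms $\ddb\Phi$ and $\ddb\psi$ have the required invariance.

Fix $b_0$, a small neighborhood $U$ of $b_0$, and put $L=\overline{\F(b_0)}$. Write
$\xi=l+f$ with $l\in L$ and $f\in\F(b)$. After a choice of a holomorphic frame of $\F$, the
triple $(b,l,f)\in U\times L\times\C^g$ is a system of holomorphic coordinates. We have
\[ \Phi(b,l+f)=\Phi(b,l)-\tfrac12\re(l^TSf), \]
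and the last term is pluriharmonic. Hence $\ddb\Phi$ is pulled back from $U\times L$, where
it is positive on the slices $\{b\}\times L$. Moreover
\[ \psi=\log\big(1+\tfrac12|f+a(b,l)|_b^2\big),\qquad a=l'+\overline{l''}, \]
and $a$ is smooth. So $\ddb\psi$ extends smoothly to $U\times L\times\mathbb P^g$, and it is
positive on the factors $\mathbb P^g$.

The action of $iW$ also extends to this space. Over each point $b$ it is transitive on $L$,
because $iW\cap\F(b)=0$. Thus the positivity of an invariant form has to be checked only at
the points with $l=0$, and these form a compact set over each compact subset of $U$.

Consequently, for small $\varepsilon>0$ the form $\omega_1=\ddb(\Phi+\varepsilon\psi)$ is
positive on $\{b_0\}\times L\times\mathbb P^g$. The same $\varepsilon$ works for all $b_0$,
because the restrictions of $\Phi$ and $\psi$ to a fiber depend only on $\F(b_0)$, and the
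symplectic group is transitive on $\H$. Fix a K\"ahler form $\eta_0$ on $B$. By compactness
again, each point of $B$ has a neighborhood over which $\omega_1+C\eta_0>0$ for some $C$.

If $B$ is compact, one constant suffices. If $B$ is Stein, take a smooth strictly
plurisubharmonic exhaustion $p$ and a convex function $\kappa$ increasing fast enough. Then
$\omega_1+\ddb(\kappa\circ p)>0$.
\end{proof}

\section{$\C^2$}\label{plane}

Consider the following one-parameter groups of automorphisms of $\C^2$, with $\tau\in\C$ and
$k=1,\dots,4$:
\[ g_k^\tau(z)=(z_1,z_2e^{\tau i^kz_1}),\quad
   g_{4+k}^\tau(z)=(z_1e^{\tau i^kz_2},z_2),\quad
   g_9^\tau(z)=(z_1+\tau,z_2+\tau). \]
Put $g_k=g_k^1$. The first eight maps are of the kind used by Skoda \cite{Sko}. They preserve
the coordinate axes, which is why the ninth is needed.

Choose distinct points $p_1,\dots,p_9$ in a disc contained in $\Omega$. Over
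$\C\setminus\{p_1,\dots,p_9\}$ take the flat bundle whose monodromies along standard loops
around these points are $g_1,\dots,g_9$. We extend it over the punctures (compare
\cite{Ros}). Near $p_k$ write $b=p_k+e^{2\pi i\tau}$. The flat bundle is there the quotient
by $(\tau,z)\mapsto(\tau+1,g_kz)$, and the map $(\tau,z)\mapsto(b,g_k^{-\tau}z)$ trivializes
it. Let $E$ be the restriction of the extended bundle to $\Omega$.

Let $T$ be a closed positive $(1,1)$-current on $E$. Identify the universal covering of
$\Omega\setminus\{p_1,\dots,p_9\}$ with $\mathbb D$. The lift of $T$ to
$\mathbb D\times\C^2$ equals $\ddb u$ for a plurisubharmonic function $u$. There are deck
transformations $\gamma_k$ and pluriharmonic functions $h_k$ such that
\begin{equation}\label{equi}
u(b,g_kz)=u(\gamma_kb,z)+h_k(b,z),\qquad k=1,\dots,9 .
\end{equation}
The functions $h_k$ may grow arbitrarily fast. For this reason we work with mean values on
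tori, which see only $h_k(b,0)$, instead of the maxima used in \cite{Sko} and \cite{Dem}.

\begin{proposition}\label{fib}
For almost every $b\in\mathbb D$ the function $u(b,\cdot)$ is pluriharmonic on $\C^2$.
\end{proposition}

\begin{proof}
Let $m(b,t_1,t_2)$ be the mean of $u(b,\cdot)$ over the torus
$\{|z_1|=e^{t_1},\,|z_2|=e^{t_2}\}$. It is plurisubharmonic as a function of
$(b,\zeta_1,\zeta_2)$, where $t_j=\re\zeta_j$. For almost every $b$ it is finite, convex and
non-decreasing in $t_1$ and $t_2$. Let $a(t_1,t_2)$ be the mean of $m(\cdot,t_1,t_2)$ over
the disc $\Delta=\{|b|<1/2\}$. Adding a constant to $u$, we may assume that $a(0,0)=0$. The
function $\alpha(t)=a(t,t)$ is convex, and it is non-negative for $t\ge0$.

\emph{Step 1.} We claim that for each compact set $L\subset\mathbb D$ there is $C$ such that
\begin{equation}\label{three}
\sup_{b\in L}m(b,t,t)\le4\alpha(Ct)+C,\qquad t\ge0 .
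\end{equation}
This is the three circles argument of \cite{Dem}. The function
$M(\varrho,t)=\max\{m(b,t,t):|b|\le e^\varrho\}$ is convex. Put $\varrho_0=\log\frac14$. For
$|b|\le\frac14$ apply the sub-mean inequality on the disc of radius $\frac14$ around $b$.
Since $m(\cdot,t,t)-m(\cdot,0,0)\ge0$, we obtain
\[ M(\varrho_0,t)\le4\alpha(t)+M(\log\tfrac12,0). \]
Now let $L\subset\{|b|\le e^{\varrho_1}\}$, where
$\varrho_1=(1-\theta)\varrho_0+\theta\varrho_2$ with $\varrho_2<0$ and $0<\theta<1$. Then
\[ M(\varrho_1,t)\le(1-\theta)M\big(\varrho_0,t/(1-\theta)\big)+\theta M(\varrho_2,0), \]
and \eqref{three} follows.

\emph{Step 2.} Let $t\ge0$ and $s=e^t/2$. For fixed $b$ let $f(z_1,\sigma)$ be the mean of
$u(b,z_1,\cdot)$ over the circle $\{|z_2|=e^\sigma\}$. It is convex in $\sigma$. For
$k\le4$, the mean of $u(b,g_kz)$ over $\{|z_1|=|z_2|=e^t\}$ equals the mean of
$f(z_1,t+\re(i^kz_1))$ over $\{|z_1|=e^t\}$.

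The four numbers $\re(i^kz_1)$ are $\pm\re z_1$ and $\pm\im z_1$, and in one of these pairs
the modulus is at least $s$. By convexity,
\[ \sum_{k=1}^4f\big(z_1,t+\re(i^kz_1)\big)\ge f(z_1,t+s)+f(z_1,t-s)+2f(z_1,t). \]
Together with \eqref{equi} this gives
\[ m(b,t,t+s)+m(b,t,t-s)+2m(b,t,t)\le\sum_{k=1}^4\big(m(\gamma_kb,t,t)+h_k(b,0)\big). \]
Average over $b\in\Delta$, and use \eqref{three} and the monotonicity of $a$. Do the same
with $g_5,\dots,g_8$ and add the results. We get
\begin{equation}\label{four}
a(0,s)+a(0,-s)+a(s,0)+a(-s,0)\le C\alpha(C\log2s)+C,\qquad s\ge\tfrac12 .
\end{equation}

\emph{Step 3.} By convexity,
\[ a(0,-s)\ge-s\,a(0,1),\quad a(-s,0)\ge-s\,a(1,0),\quad a(0,s)+a(s,0)\ge2\alpha(s/2). \]
Also $\alpha(C\log2s)\le(2C\log2s)\,s^{-1}\alpha(s/2)$ for large $s$. So \eqref{four} implies
that $\alpha(s)=O(s)$, and then the right side of \eqref{four} is $O(\log s)$.

The functions $a(0,s)+a(0,-s)$ and $a(s,0)+a(-s,0)$ are convex, non-negative and vanish at
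$s=0$. Being $o(s)$, they vanish identically. Thus the convex function $a$ is linear on both
axes, and hence it is linear on $\R^2$.

Since $a$ is a mean of convex functions, $m(b,\cdot,\cdot)$ is affine for almost every
$b\in\Delta$. For such $b$ the average of the positive current $\ddb u(b,\cdot)$ under the
compact torus vanishes on $\C_*^2$. So $u(b,\cdot)$ is pluriharmonic outside the set
$X=\{z_1z_2=0\}$.

Any point of the universal covering can be chosen as the origin of $\mathbb D$. Therefore the
last conclusion holds for almost every $b\in\mathbb D$. By \eqref{equi} with $k=9$, the
function $u(b,\cdot)$ is also pluriharmonic outside $g_9(X)$ for almost every $b$. The set
$X\cap g_9(X)$ consists of two points, and it cannot support a non-zero closed positive
$(1,1)$-current.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
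Let $E$ and $T$ be as in Section~\ref{plane}. By Proposition~\ref{fib}, in any local
trivialization of $E$ a potential of $T$ is pluriharmonic on almost every fiber. Hence the
coefficients of $dz_j\wedge d\bar z_k$ in $T$ vanish. By positivity the mixed coefficients
vanish too, so $T=\lambda\,i\,db\wedge d\bar b$. As $T$ is closed, $\lambda$ does not depend
on $z$. Thus $T$ is pulled back from $\Omega$. The remaining assertions follow by applying
this to K\"ahler forms and to currents of integration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hodge}]
Compact manifolds have the Liouville property, so part (b) follows from
Proposition~\ref{limit} in both cases. The sufficiency in (a) is Proposition~\ref{constr}.

For the necessity let $\rho$ be semisimple, so that $\bar\rho\cong\rho$. Let
$\rho_c\to\rho_\infty$ be as in Proposition~\ref{limit}, and let $V$ be an irreducible real
representation of $\Gamma$. The spaces $\Hom_\Gamma(V,\rho_c)$ all have the same dimension,
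and any limit of them in the Grassmannian is contained in $\Hom_\Gamma(V,\rho_\infty)$. So
$\rho_\infty$ contains each isotypic component of $\rho$ as a subrepresentation. Comparing
dimensions, we get $\rho\cong\rho_\infty$. Hence $\rho$ is of Hodge type.
\end{proof}

\begin{remark}\label{ns}
If $E_\rho$ is Stein, it has an exact K\"ahler form. For such a form $S=0$ in
Lemma~\ref{avg}, so $K=\R^n$. Under the assumptions of Theorem~\ref{hodge}(a) the
representation $\rho$ is then orthogonal, and being integral it has finite image.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
Clearly (ii) implies (i). Assume (iii). The universal vector extension of an abelian scheme
$A\to B$ is an affine bundle over $A$, hence quasi-projective. Analytically it is the flat
bundle with fibers $H_1(A_b,\C)/H_1(A_b,\Z)$ (see \cite{Maz}), which is $E_\rho$. This proves
(ii) and the last assertion.

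Assume (i). The representation $\rho$ is semisimple over $\R$, so by Theorem~\ref{hodge} we
have $\R^n=K\oplus W$ as in Definition~\ref{def}. Here $W\neq0$, because $\rho$ has infinite
image. The invariant alternating forms on $\R^n$ are the solutions of linear equations with
integer coefficients, so the rational ones are dense among them. In particular there is a
non-zero rational one, and it is non-degenerate by irreducibility.

We show that $K$ can be absorbed into $W$. Let $V$ be an irreducible summand of $K$. If
$\operatorname{End}_\Gamma V\neq\R$, then $V$ has an invariant complex structure. If
$\operatorname{End}_\Gamma V=\R$, then every invariant bilinear form on $V$ is a multiple of
the scalar product. Hence $V$ has even multiplicity in every semisimple symplectic
representation. This applies to $\R^n$ and to $W$, so the multiplicity of $V$ in $K$ is even.
Thus $K$ has an invariant complex structure, which we may take to be orthogonal. It defines
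an invariant symplectic form on $K$ and a fixed point in the corresponding Siegel space.

So we may assume that $W=\R^n$, with an invariant symplectic form $\sigma$ and an equivariant
holomorphic map $\F$. Choose a rational invariant form $\sigma'=\sigma(\cdot,R\,\cdot)$ close
to $\sigma$. The operator $R$ is close to the identity, is self-adjoint for $\sigma$ and
commutes with $\rho$. The same holds for its square root $R^{1/2}$, defined by the power
series. Therefore $\sigma'=\sigma(R^{1/2}\cdot,R^{1/2}\cdot)$, and $R^{-1/2}\F$ is an
equivariant holomorphic map to the Siegel space of $\sigma'$.

We have obtained a rationally polarized variation of Hodge structure of weight one on the
integral local system $\rho$. Over a smooth algebraic variety every such variation comes from
an abelian scheme, by Borel's algebraicity theorem (see \cite{Del}, 4.4.3). This proves (iii).
\end{proof}

\end{document}
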